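\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\exmsymbol}{\hfill$\circ$}
\newcommand{\cset}{\mathbb{C}}
\newcommand{\nset}{\mathbb{N}}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fp}{\mathfrak{p}}

\title[Heat curves by an exchange of measures]{Heat curves in the moment cone by an exchange of representing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

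\begin{abstract}
Curto and di~Dio showed that the heat equation keeps a non-zero moment sequence in the moment cone exactly on a half-line of times, that the resulting curves give a parametrization from the boundary of the cone, and that indeterminacy persists in positive time. We derive these results from one elementary lemma: the heat flow is an average of translations, and different translations may be applied to different representing measures. For indeterminacy this removes the need to show that the heat semigroup is injective. We use neither backward uniqueness nor the Fourier transform, and neither Richter's nor Haviland's theorem. We also show that strict, strong, and ultradeterminacy are inherited backwards in time.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A real sequence $s=(s_\alpha)$, indexed by all $\alpha\in\nset_0^n$ or by those with $|\alpha|\leq d$, is a \emph{moment sequence} if some positive Borel measure $\mu$ on $\rset^n$ satisfies
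\[s_\alpha=\int_{\rset^n}x^\alpha~\diff\mu(x),\]
with absolutely convergent integrals. We then say that $\mu$ \emph{represents} $s$. The sequence is \emph{determinate} if $\mu$ is unique and \emph{indeterminate} otherwise. For background see \cite{akh,putSch,schm}.

Curto and di~Dio \cite{CD} asked what happens to existence and uniqueness when $s$ evolves by the heat equation. Their main result has three parts, which we number as in the arXiv version. The times at which the evolved sequence is a moment sequence form a half-line \cite[Thm.~2.10]{CD}. The curves that start on the boundary of the moment cone give a polynomial parametrization \cite[Thm.~2.16]{CD}. An indeterminate sequence stays indeterminate \cite[Thm.~2.23]{CD}. We prove all three.

In \cite{CD} the half-line is obtained from Richter's theorem \cite{richter}, Gaussian mixtures, a limit over truncations, and Haviland's theorem \cite{havi}. Indeterminacy is obtained from a short-time argument, the Lebesgue decomposition, and backward uniqueness for the heat equation. The shortest route we know in the later literature goes through \cite[Sec.~3]{dD}; see also \cite{CDKM,dDS}. It represents the evolved sequence by the convolution $\mu*\Theta_t$ with the heat kernel, and takes closedness from Haviland's theorem. Indeterminacy of a convolution is recorded there as a consequence of the convolution formula. To complete that deduction for the heat kernel one needs
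\begin{equation}\label{eq:cancel}
\mu\neq\mu'\quad\Rightarrow\quad\mu*\Theta_t\neq\mu'*\Theta_t,
\end{equation}
which is usually taken from the uniqueness theorem for the Fourier transform.

Our main simplification is that \eqref{eq:cancel} is not needed. Instead of evolving $\mu$ and $\mu'$ separately, we translate $\mu'$ by the vectors in a set $B$, translate $\mu$ by all other vectors, and average. The moments do not depend on $B$, while the measure visibly does. The case $B=\emptyset$ gives the half-line and the parametrization. Apart from basic integration theory we use only Helly's selection theorem and the existence of supporting hyperplanes, each once.

Several ingredients are not ours. The description of the flow by $e^{t\Delta}$ and by convolution is in \cite{CDKM,dD}, the second moment bound is that of \cite{CD}, and the limit argument that replaces Haviland's theorem is the classical one of Fr\'echet and Shohat \cite{FS}. The exchange is related to the familiar fact that a measure dominating an indeterminate measure is indeterminate. For $n=1$, the theorem that the factors of a determinate convolution are determinate goes back to Devinatz \cite{dev}; see also Berg \cite{berg}. We quote these two papers for their statements and have not compared their proofs with ours. Kimsey and Putinar \cite[Sec.~5]{KP} construct indeterminate measures on $\rset^n$ by convolution.

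Section~\ref{sec2} contains the complete proof. Section~\ref{sec3} treats other kernels and the finer notions of determinacy, and Section~\ref{sec4} adds a transport term.

\section{Time-dependent moments from the heat equation $\partial_t u=\Delta u$}\label{sec2}

Fix $n\in\nset$ and $d\in\{2,3,\dots\}\cup\{\infty\}$. As in the theorems of \cite{CD}, the diffusion constant is $1$; any other positive value rescales time. The heat kernel is
\[\Theta_t(y):=(4\pi t)^{-n/2}\,e^{-|y|^2/4t},\qquad t>0.\]
Let $\cS_d$ be the convex cone of moment sequences $(s_\alpha)_{|\alpha|\leq d}$, and let $\rset[x]_{\leq d}$ be the space of polynomials in $x=(x_1,\dots,x_n)$ of degree at most $d$. For any real sequence $s$, let $L_s$ be the linear functional on $\rset[x]_{\leq d}$ with $L_s(x^\alpha)=s_\alpha$. On polynomials the series
\[e^{t\Delta}=\sum_{\beta\in\nset_0^n}\frac{t^{|\beta|}}{\beta!}\,\partial^{2\beta},\qquad t\in\rset,\]
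is a finite sum, and it defines a one-parameter group.

\begin{dfn}
For a real sequence $s$ and $t\in\rset$, define $\fp_s(t)$ by
\[L_{\fp_s(t)}:=L_s\circ e^{t\Delta}.\]
For $s\in\cS_d$ put $\fI_s:=\{t\in\rset \mid \fp_s(t)\in\cS_d\}$. The set $\fC_s:=\fp_s(\fI_s)$ is the \emph{heat curve} of $s$, and $\fd_s:=-\inf\fI_s$ is its \emph{heat distance}.
\end{dfn}

This is the $\fp_s$ of \cite{CD}, since its entries solve the recursive system
\[\partial_t s_\alpha(t)=\sum_{j=1}^n\alpha_j(\alpha_j-1)\,s_{\alpha-2e_j}(t),\qquad s_\alpha(0)=s_\alpha,\]
by which $\fp_s$ is determined there. Each entry is a polynomial in $t$ and linear in $s$. The mass $s_0$ is constant in time, and
\begin{equation}\label{eq:group}
\fp_{\fp_s(t)}(r)=\fp_s(t+r)\qquad\text{for all } t,r\in\rset.
\end{equation}

\begin{lem}[Exchange]\label{lem:exchange}
Let $\mu$ and $\mu'$ represent $s\in\cS_d$, and let $t>0$. For every Borel set $B\subseteq\rset^n$, the sequence $\fp_s(t)$ is represented by the positive measure
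\[\rho_B:=\mu*(\chi_{\rset^n\setminus B}\,\Theta_t)+\mu'*(\chi_B\,\Theta_t).\]
In particular, it is represented by $\rho_\emptyset=\mu*\Theta_t$.
\end{lem}

\begin{proof}
By the definition of convolution,
\begin{equation}\label{eq:rho}
\begin{split}
\int f~\diff\rho_B={}&\int_{\rset^n\setminus B}\Big(\int f(x+y)~\diff\mu(x)\Big)\Theta_t(y)~\diff y\\
&+\int_{B}\Big(\int f(x+y)~\diff\mu'(x)\Big)\Theta_t(y)~\diff y.
\end{split}
\end{equation}
Let $f\in\rset[x]_{\leq d}$. The finite expansion $f(x+y)=\sum_\alpha\partial^\alpha f(x)\,y^\alpha/\alpha!$ shows that all integrals converge absolutely. It also shows that both inner integrals equal $\sum_\alpha L_s(\partial^\alpha f)\,y^\alpha/\alpha!$, so $B$ drops out. The Gaussian moment $\int y^\alpha\Theta_t(y)~\diff y$ is $\alpha!\,t^{|\beta|}/\beta!$ if $\alpha=2\beta$, and is $0$ if some $\alpha_j$ is odd. Hence
\[\int f~\diff\rho_B=\sum_\beta\frac{t^{|\beta|}}{\beta!}\,L_s(\partial^{2\beta}f)=L_s(e^{t\Delta}f).\qedhere\]
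\end{proof}

We use the selection theorem of Helly and Prokhorov in the following form \cite[Thm.~5.1]{bill}. Let $\mu_k$ be measures on $\rset^n$ of the same finite mass, with $\sup_k\mu_k(\{|x|>R\})\to0$ as $R\to\infty$. Then there is a finite measure $\mu$ such that, along a subsequence, $\int\varphi~\diff\mu_k\to\int\varphi~\diff\mu$ for all bounded continuous $\varphi$.

\begin{thm}[{\cite[Thm.~2.10]{CD}}]\label{thm:interval}
Let $s\in\cS_d\setminus\{0\}$. Then $\fI_s$ is $[-\fd_s,\infty)$ or $(-\fd_s,\infty)$, and
\[0\leq\fd_s\leq\frac{s_{2e_1}+\dots+s_{2e_n}}{2n\,s_0}.\]
For finite $d$, the first case occurs exactly when $\fp_s(-\fd_s)\in\partial\cS_d\cap\cS_d$. For $d=\infty$ it always occurs.
\end{thm}

\begin{proof}
We have $0\in\fI_s$, and $s_0>0$ because $s\neq0$. If $t\in\fI_s$, then Lemma~\ref{lem:exchange} and \eqref{eq:group} give $[t,\infty)\subseteq\fI_s$, and moreover
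\[0\leq L_{\fp_s(t)}(|x|^2)=L_s(|x|^2)+2n\,s_0\,t.\]
This proves the first assertion. The point $\fp_s(-\fd_s)$ is the limit of the points $\fp_s(t)\notin\cS_d$ as $t\uparrow-\fd_s$. So if it lies in $\cS_d$, it lies on the boundary. This settles finite $d$.

Let $d=\infty$ and $L:=L_{\fp_s(-\fd_s)}$, and let $\mu_k$ represent $\fp_s(-\fd_s+1/k)$. Then $\int f~\diff\mu_k\to L(f)$ for every polynomial $f$. The $\mu_k$ have mass $s_0$ and bounded second moments, so by Chebyshev's inequality the selection theorem gives a limit $\mu$ along a subsequence. For a polynomial $f\geq0$ and $R>0$, integrate $0\leq f-\min(f,R)\leq f^2/R$ against $\mu_k$ and pass to the limit:
\[0\leq L(f)-\int\min(f,R)~\diff\mu\leq\frac{L(f^2)}{R}.\]
As $R\to\infty$, monotone convergence gives $L(f)=\int f~\diff\mu$. Every polynomial is a difference of non-negative ones, so $\mu$ represents $\fp_s(-\fd_s)$.
\end{proof}

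The sequence $0$ is fixed by the flow and forms the heat curve $\{0\}$. As in \cite{CD}, it is left out of the parametrization. Put
\[\cB_d:=\{b\in\cS_d\setminus\{0\}\mid\fd_b=0\}\qquad\text{and}\qquad\cC_d:=\bigcup_{b\in\cB_d}\fC_b.\]

\begin{thm}[{\cite[Thm.~2.16]{CD}}]\label{thm:param}
The polynomial map
\[\cB_d\times[0,\infty)\to\cC_d,\qquad(b,t)\mapsto\fp_b(t),\]
is bijective, with inverse $s\mapsto(\fp_s(-\fd_s),\fd_s)$. The map $b\mapsto\fC_b$ identifies $\cB_d$ with the set of heat curves in $\cC_d$. Moreover:
\begin{enumerate}[(i)]
\item $\cB_d=(\partial\cS_d\cap\cS_d)\setminus\{0\}$ if $d$ is finite;
\item $\cC_\infty=\cS_\infty\setminus\{0\}$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:group}, for $s\in\cS_d\setminus\{0\}$ and $t\in\fI_s$ we have $\fC_{\fp_s(t)}=\fC_s$ and $\fd_{\fp_s(t)}=\fd_s+t$. For $b\in\cB_d$ we have $\fI_b=[0,\infty)$, and $s=\fp_b(t)$ forces $t=\fd_s$ and $b=\fp_s(-\fd_s)$. This proves both bijections. For $d=\infty$ and any $s\in\cS_\infty\setminus\{0\}$, Theorem~\ref{thm:interval} gives $\fp_s(-\fd_s)\in\cB_\infty$, which proves (ii).

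In (i), the inclusion $\subseteq$ is part of Theorem~\ref{thm:interval}. Conversely, let $s\in\partial\cS_d\cap\cS_d$ be non-zero. A supporting hyperplane at $s$ gives $f\in\rset[x]_{\leq d}\setminus\{0\}$ with $L_u(f)\geq L_s(f)$ for all $u\in\cS_d$. Taking $u=0$ gives $L_s(f)\leq0$. Taking for $u$ the sum of $s$ and the moment sequence of $\delta_x$ gives $f(x)\geq0$ for every $x$. If $\fd_s>0$, then by Lemma~\ref{lem:exchange} the sequence $s$ is represented by $\mu*\Theta_t$ for some $t>0$ and $\mu\neq0$. This measure has a strictly positive density, so $L_s(f)>0$, a contradiction.
\end{proof}

\begin{rem}
For $d=\infty$, \cite{CD} writes $\partial\cS_\infty$ for the set of starting points without specifying a topology. Up to the point $0$, this has to mean $\cB_\infty$. Indeed, suppose that $D\subseteq\cS_\infty\setminus\{0\}$ and that $(b,t)\mapsto\fp_b(t)$ maps $D\times[0,\infty)$ bijectively onto $\cS_\infty\setminus\{0\}$. Surjectivity forces $D\supseteq\cB_\infty$, and then injectivity forces $D=\cB_\infty$.\exmsymbol
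\end{rem}

We now use the freedom to choose $B$.

\begin{thm}[{\cite[Thm.~2.23]{CD}}]\label{thm:indet}
If $s\in\cS_\infty$ is indeterminate, then so is $\fp_s(t)$ for every $t\geq0$.
\end{thm}

\begin{proof}
Let $t>0$, and let $\mu\neq\mu'$ represent $s$. Choose a bounded continuous $\varphi$ with $\int\varphi~\diff\mu'>\int\varphi~\diff\mu$. The function
\[h(y):=\int\varphi(x+y)~\diff\mu'(x)-\int\varphi(x+y)~\diff\mu(x)\]
is continuous and $h(0)>0$, so $B:=\{h>0\}$ is open and non-empty. By Lemma~\ref{lem:exchange}, both $\rho_B$ and $\rho_\emptyset$ represent $\fp_s(t)$. They are different, because \eqref{eq:rho} gives
\[\int\varphi~\diff\rho_B-\int\varphi~\diff\rho_\emptyset=\int_B h(y)\,\Theta_t(y)~\diff y>0.\qedhere\]
\end{proof}

This completes the proof of the three theorems.

\section{Determinacy under convolution}\label{sec3}

The last proof hardly uses the heat kernel. Call a measure (in)determinate if its full moment sequence is. The following statement appears in \cite[Sec.~3]{dD}, and for $n=1$ it is the theorem of Devinatz mentioned above.

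\begin{cor}\label{cor:conv}
Let $\mu$ and $\tau\neq0$ be measures on $\rset^n$ with all moments finite. If $\mu$ is indeterminate, then so is $\mu*\tau$.
\end{cor}

\begin{proof}
Replace $\Theta_t(y)~\diff y$ by $\diff\tau(y)$ in \eqref{eq:rho}. As before, the moments of $\rho_B$ do not depend on $B$. In the proof of Theorem~\ref{thm:indet}, translate $\varphi$ so that $h$ is positive at a point of the support of $\tau$. Then $\int_B h~\diff\tau>0$.
\end{proof}

So the exchange is not a proof of \eqref{eq:cancel} in disguise: it also works for kernels that cannot be cancelled. Here is a variant of the classical examples of such kernels.

\begin{exm}
Let $g\geq0$ be a non-zero Schwartz function on $\rset$ whose Fourier transform is supported in $[-1,1]$. Put $\mu=\tau=g~\diff x$ and $\mu'=(1+\cos3x)\,g~\diff x$. The Fourier transform of $\mu'-\mu$ vanishes on $(-2,2)$. Hence $\mu\neq\mu'$ have the same moments, and yet $\mu*\tau=\mu'*\tau$.\exmsymbol
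\end{exm}

A determinate sequence with representing measure $\mu$ is called \emph{strictly determinate}, \emph{strongly determinate}, or \emph{ultradeterminate} if $\cset[x]$ is dense in $L^2(w\mu)$ for $w=1$, for each $w=1+x_i^2$, or for $w=1+|x|^2$, respectively. The behaviour of these properties along heat curves is left open at the end of \cite[Sec.~2]{CD}. Looking at one translation at a time settles the backward direction.

\begin{cor}
If $s\in\cS_\infty$ is determinate, strictly determinate, strongly determinate, or ultradeterminate, then $\fp_s(t)$ has the same property for all negative $t\in\fI_s$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:indet}, $\fp_s(t)$ has a unique representing measure $\mu$. By Lemma~\ref{lem:exchange}, $\rho:=\mu*\Theta_{-t}$ represents $s$. Let $w$ be one of the weights above, and suppose that $\cset[x]$ is dense in $L^2(w\rho)$. Given $\varphi\in C_c(\rset^n)$, choose polynomials $q_k$ with $\sum_k\int|\varphi-q_k|^2\,w~\diff\rho<\infty$. By Tonelli's theorem,
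\[\int|\varphi(x+y)-q_k(x+y)|^2\,w(x+y)~\diff\mu(x)\to0\qquad\text{for almost all } y.\]
Since $w(x)\leq2\,w(y)\,w(x+y)$, for these $y$ the function $\varphi(\,\cdot+y)$ lies in the closure of $\cset[x]$ in $L^2(w\mu)$. Letting $y\to0$ through such points, we get the same for $\varphi$. Finally, $C_c(\rset^n)$ is dense in $L^2(w\mu)$.
\end{proof}

\section{Concluding Remarks}\label{sec4}

The last section of \cite{CD} raises the question of determinacy for
\[\partial_t u=\nu\Delta u+\sum_{j=1}^n a_jx_j\partial_j u,\qquad\nu>0,\quad a_j\in\rset.\]
The substitution $u(x,t)=v(x_1e^{a_1t},\dots,x_ne^{a_nt},t)$ turns this equation into $\partial_t v=\nu\sum_je^{2a_jt}\partial_j^2v$. Hence, for $t>0$, an initial measure $\mu$ evolves into a positive multiple of an invertible linear image of $\mu*\tau_t$. Here $\tau_t$ is the centred Gaussian measure with independent coordinates of variances $2\nu\int_0^te^{2a_jr}~\diff r$. Positive multiples and invertible linear maps do not affect determinacy. By Corollary~\ref{cor:conv}, indeterminacy therefore persists in positive time for this equation as well.

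\end{document}
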